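\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand\cgP{\mathcal{P}}
\newcommand\kelly{\operatorname{Kelly}}

\begin{document}

\title{Cliquewidth, twin-width, and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Joret, Micek, Pilipczuk, and Walczak that, in posets of bounded cliquewidth, large dimension forces a large standard example.
A greedy coloring takes the place of semigroups and Colcombet's factorization theorem.
The proof shows that for $k\geq 3$, a poset of cliquewidth at most $q$ that excludes the standard example $S_k$ has dimension at most $2^{60q^2k}$.
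It applies more generally to posets of bounded twin-width.
We also deduce the theorem of the same authors on Kelly examples in posets whose cover graphs have bounded treewidth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{dimension} $\dim(P)$ of a finite poset $P$ is the least number of linear orders whose intersection is the order of $P$.
It was introduced by Dushnik and Miller~\cite{DM41}, together with the simplest reason for it to be large.
For $k\geq 2$, the \emph{standard example} $S_k$ has elements $a_1,\ldots,a_k,b_1,\ldots,b_k$, and its strict comparabilities are $a_i<b_j$ for $i\neq j$.
Any poset that contains $S_k$ as a subposet has dimension at least $k$.

The converse fails in general, just as large chromatic number need not come from a large clique.
A class of posets is \emph{$\dim$-bounded} if, for every $k$, its members that exclude $S_k$ have bounded dimension.
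Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW}]\label{thm:cw}
Every class of posets with bounded cliquewidth is\/ $\dim$-bounded.
\end{theorem}

The proof in~\cite{JMPW}, the only earlier one that we know of, labels a decomposition tree with a purpose-built semigroup and factorizes it using Colcombet's Theorem~\cite{Col07}.
An induction on the factorization then maintains two colorings, which deal with two kinds of alternating cycles.
For a decomposition with $q$ labels, the resulting bound is at least $2^{(k+1)^p}$, where $p=q^q\cdot 2^{(q+q^2)4^q}$.

The proof below uses no semigroup, factorization, or Ramsey-type result.
It consists of one coloring lemma and a pigeonhole argument, and it gives the bound $2^{60q^2k}$ for $k\geq 3$.
All it needs from cliquewidth is a sequence of partitions of the kind that defines \emph{twin-width}, a parameter due to Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW22}.
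It therefore gives a stronger statement, which to our knowledge is new.

\begin{theorem}\label{thm:tww}
Every class of posets with bounded twin-width is\/ $\dim$-bounded.
\end{theorem}

Several ingredients come from earlier work.
The translation of dimension into a coloring problem is due to Trotter and Moore~\cite{TM77}.
Our greedy coloring is modeled on the proofs of $\chi$-boundedness by Dvo\v{r}\'ak and Kr\'al'~\cite{DK12} for cliquewidth and by Bonnet, Geniet, Kim, Thomass\'e, and Watrigant~\cite{BGKTW24} for twin-width.
What we call blocks is a version of the biclique partition from~\cite{BGKTW24}.
Freezing a part at the moment when a parameter crosses a threshold is also a known device; see~\cite{GPT22}.
The idea of building a standard example from ``crosses'', found by skipping a piece of a minimal cycle, is taken from~\cite{JMPW}.
For related recent work on acyclic colorings of tournaments of bounded twin-width, see~\cite{TZ26}.
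What makes the present proof short is that it colors whole blocks, finds a standard example made of \emph{sets}, and only then passes to elements.

Much of the interest in $\dim$-boundedness comes from posets with sparse cover graphs.
Kelly~\cite{Kel81} constructed posets $\kelly_k$ that contain $S_k$ and have planar cover graphs of treewidth at most $3$; we recall them in Section~\ref{sec:kelly}.
Blake, Hodor, Micek, Seweryn, and Trotter proved that posets with planar cover graphs are $\dim$-bounded; see~\cite{BHMST26} for an account.
For bounded treewidth, the following is obtained in~\cite{JMPW} from the lemmas behind Theorem~\ref{thm:cw}.
We show that it follows from $\dim$-boundedness and Ramsey's Theorem, so this application does not need Colcombet's Theorem either.

\begin{theorem}[\cite{JMPW}]\label{thm:kelly}
For all\/ $\tau\geq 1$ and\/ $k\geq 3$, the posets that exclude\/ $\kelly_k$ and whose cover graphs have treewidth less than\/ $\tau$ have bounded dimension.
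\end{theorem}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelims} contains the definitions.
Theorems~\ref{thm:cw} and~\ref{thm:tww} are proved in Section~\ref{sec:dim}, and Theorem~\ref{thm:kelly} is deduced in Section~\ref{sec:kelly}.

\section{Overview}\label{sec:overview}

A decomposition of the poset partitions the pairs $(x,y)$ with $x\nleq y$ into product sets $A\times B$, called blocks.
Draw an arc from $A\times B$ to $A'\times B'$ if $a\leq b'$ for some $a\in A$ and $b'\in B'$.
If the dimension is large, then many colors are needed to color the blocks with no monochromatic directed cycle.

\medskip
\textit{Step 1: Finding a cross}.
The decomposition also splits the set of blocks into smaller and smaller groups.
Given a group that needs many colors, we greedily color the maximal groups inside it that need few colors.
A shortest monochromatic cycle then yields a group $H$ that still needs many colors, and blocks $e$ and $f$ such that $e\to h\to f$ for all $h\in H$ but $e\not\to f$.

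\medskip
\textit{Step 2: From sets to elements}.
Repeating Step~1 inside $H$ produces sets $U_1,V_1,U_2,V_2,\ldots$ such that some element of $U_i$ is below some element of $V_j$ exactly when $i\neq j$.
This forces the sets $U_i$ to be pairwise disjoint, and likewise the sets $V_i$.
Hence, at any time, only a few of them can contain a part that behaves irregularly towards the current group.
The others supply the elements of a standard example.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Posets}

Posets are finite, subposets are induced, and $[n]=\{1,\ldots,n\}$.
Let $P=(X,\leq)$ be a poset.
For nonempty sets $A,B\subseteq X$, not necessarily disjoint, we write
\begin{align*}
A\to B&\quad\text{if $a\leq b$ for some $a\in A$ and some $b\in B$,}\\
A\leq B&\quad\text{if $a\leq b$ for all $a\in A$ and all $b\in B$.}
\end{align*}
We omit braces around singletons.
The product $A\times B$ is \emph{mixed} if $A\to B$ holds but $A\leq B$ does not.

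\begin{fact}\label{fact:se}
Let\/ $k\geq 3$.
If\/ $x_1,\ldots,x_k,y_1,\ldots,y_k\in X$ satisfy\/ $x_i\leq y_j$ exactly when\/ $i\neq j$, then they induce\/ $S_k$.
\end{fact}

\begin{proof}
For $i\neq j$, the relation $x_i\leq x_j$ would give $x_i\leq y_i$, and $y_i\leq y_j$ would give $x_j\leq y_j$.
For any $i$ and $j$, the relation $y_i\leq x_j$ would give $x_\ell\leq y_i\leq x_j\leq y_\ell$ for $\ell\notin\{i,j\}$.
So the $2k$ elements are distinct and have no further comparabilities.
\end{proof}

\subsection*{Twin-width}

A \emph{splitting sequence} of $P$ is a sequence $\cgP_1,\ldots,\cgP_n$ of partitions of $X$ in which $\cgP_1=\{X\}$, $\cgP_n$ consists of singletons, and $\cgP_{t+1}$ arises from $\cgP_t$ by splitting one part in two.
We call the indices $t$ \emph{times}.
Any two parts, even from different times, are nested or disjoint.
The sequence has \emph{width} at most $w$ if for every $t$ and every $A\in\cgP_t$, there are at most $w$ parts $B\in\cgP_t$ such that $A\times B$ or $B\times A$ is mixed.
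The \emph{twin-width} of $P$ is the least width of a splitting sequence when $B=A$ is not counted.
Thus, twin-width $d$ gives a splitting sequence of width at most $d+1$.

\subsection*{Cliquewidth}

Let $T$ be a rooted tree in which every node has at most two children and every element of $X$ is a leaf.
For a node $v$, let $X(v)$ be the set of elements of $X$ in the subtree rooted at $v$.
Elements $x,x'\in X(v)$ are \emph{$v$-twins} if for all $y\in X\setminus X(v)$, we have $x\leq y\Leftrightarrow x'\leq y$ and $y\leq x\Leftrightarrow y\leq x'$.
We call $T$ a \emph{$q$-layout} of $P$ if there are at most $q$ classes of $v$-twins for every node $v$.

The \emph{cliquewidth}~\cite{CO00} of $P$ is the least number of labels needed to build the directed graph $(X,<)$ from labeled single vertices by three operations: disjoint union, adding all arcs from one label to another, and changing all occurrences of one label to another.
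A construction with $q$ labels gives a $q$-layout, namely the tree of its unions, because vertices that share a label after a union are treated alike from then on.
For the same reason, the tree of an NLC-decomposition of width $q$, as used in~\cite{JMPW}, is a $q$-layout.
The next fact is the usual bound on twin-width in terms of cliquewidth~\cite{BKTW22}.

\begin{fact}\label{fact:layout}
A poset with a\/ $q$-layout has a splitting sequence of width at most\/ $2q$.
\end{fact}

\begin{proof}
We build the sequence backwards, starting from singletons and processing the non-leaf nodes, children before parents.
When we reach $v$, the set $X(v)$ is partitioned into the at most $2q$ twin classes of the children of $v$.
Each of them consists of $v$-twins, and we merge them, two at a time, into the classes of $v$-twins.
At the root, this ends with $\{X\}$.

At any moment, consider the highest nodes $v$ that are leaves or have been reached.
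Their sets $X(v)$ are disjoint and cover $X$, and each is a union of at most $2q$ parts, every one consisting of $v$-twins.
The product of two parts lying under different such nodes is therefore not mixed.
\end{proof}

\section{Dimension and twin-width}\label{sec:dim}

The next statement gives Theorem~\ref{thm:tww}.
By Fact~\ref{fact:layout}, taking $w=2q$ gives Theorem~\ref{thm:cw} with the bound $2^{60q^2k}$.
The case $k=2$ is covered as well, since $S_3$ contains $S_2$.

\begin{theorem}\label{thm:main}
Let\/ $w\geq 1$ and\/ $k\geq 3$ be integers.
If a poset has a splitting sequence of width at most\/ $w$ and has dimension greater than\/ $2^{15w^2k}$, then it contains\/ $S_k$.
\end{theorem}

Fix a poset $P=(X,\leq)$ with $|X|\geq 2$ and a splitting sequence $\cgP_1,\ldots,\cgP_n$ of width at most $w$.
A \emph{$t$-rectangle} is a set $A\times B$ with $A,B\in\cgP_t$, possibly equal, and a \emph{rectangle} is a $t$-rectangle for some $t$.
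A \emph{block} is an inclusion-maximal rectangle $A\times B$ with $A\not\to B$.
Since any two rectangles are nested or disjoint, the blocks partition the set of pairs $(x,y)$ with $x\nleq y$.

We write a block as $e=A(e)\times B(e)$, and we define a directed graph on the blocks by
\[e\to f\qquad\text{if and only if}\qquad A(e)\to B(f).\]
It has no loops, but it may have cycles of length $2$.
For a set $G$ of blocks, let $\chi(G)$ be the least number of colors in a coloring of $G$ with no monochromatic directed cycle.
The following is the standard argument from~\cite{TM77}.

\begin{fact}\label{fact:dim}
If\/ $G$ is the set of all blocks, then\/ $\dim(P)\leq\chi(G)$.
\end{fact}

\begin{proof}
Let $F$ be a color class.
Draw an arc from $x$ to $y$ whenever $x<y$, and a \emph{reversing} arc from $y$ to $x$ whenever $(x,y)$ lies in a block of $F$.
A directed cycle on $X$ must use a reversing arc.
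If it uses one from $y$ to $x$, and the cyclically next one goes from $y'$ to $x'$, then $x\leq y'$, so there is an arc from the block of $(x,y)$ to the block of $(x',y')$.
This would give a closed walk in $F$, which is impossible.
Hence there is a topological order, that is, a linear extension of $P$ that puts $y$ before $x$ for all $(x,y)$ in the blocks of $F$.
The intersection of these linear extensions, over all color classes, is the order of $P$.
\end{proof}

A block $e$ is \emph{visible} at time $t$ if it is an $s$-rectangle for some $s\leq t$.
In that case, $A(e)$ and $B(e)$ are unions of parts of $\cgP_t$.
Otherwise, $e$ is \emph{hidden} at time $t$.
Then $e$ is contained in a $(t+1)$-rectangle and properly contained in a $t$-rectangle, and the latter is mixed by the maximality of $e$.

We partition the blocks into \emph{$t$-groups}.
Each block that is visible at time $t$ forms a $t$-group by itself.
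Two hidden blocks $e$ and $f$ belong to the same $t$-group if they lie in the same $t$-rectangle and, for every $C\in\cgP_t$,
\[A(e)\to C\iff A(f)\to C\qquad\text{and}\qquad C\to B(e)\iff C\to B(f).\]
All blocks form a single $1$-group, and all $n$-groups are singletons.
Since $\cgP_{t+1}$ refines $\cgP_t$, the $(t+1)$-groups refine the $t$-groups.
Moreover,
\begin{equation}\label{eq:groups}
\text{the blocks contained in any one $t$-rectangle form at most $4^w$ $t$-groups.}
\end{equation}
This is clear if the rectangle $A\times B$ is itself a block.
Otherwise, all blocks $e$ in it are hidden.
Whether $A(e)\to C$ can depend on $e$ only for the at most $w$ parts $C$ with $A\times C$ mixed, and whether $C\to B(e)$ can depend on $e$ only for the at most $w$ parts $C$ with $C\times B$ mixed.

The next lemma is the core of the proof.
Note that a $t$-group $H$ with $\chi(H)>1$ consists of hidden blocks, so they lie in one mixed $t$-rectangle.
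Let $\Delta=8w^24^w$.

\begin{lemma}\label{lem:cross}
Let\/ $m$ be a positive integer, and let\/ $G$ be an\/ $s$-group with\/ $\chi(G)>\Delta m$.
Then there are a time\/ $t\geq s$, a\/ $t$-group\/ $H\subseteq G$ with\/ $\chi(H)>m$, and blocks\/ $e,f\in G$ with the following properties, where\/ $A\times B$ is the\/ $t$-rectangle containing the blocks of\/ $H$:
\begin{enumerate}
\item[\upshape(a)] $e\to h\to f$ for all\/ $h\in H$, and\/ $e\not\to f$;
\item[\upshape(b)] if\/ $e$ is hidden at time\/ $t$, then\/ $A(e)\leq B$; if\/ $f$ is hidden at time\/ $t$, then\/ $A\leq B(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow each block of $G$ from time $s$ until its group first satisfies $\chi\leq m$.
The groups at which we stop partition $G$.
Call them $L_1,\ldots,L_p$, where $L_i$ is a $(t_i+1)$-group contained in a $t_i$-group $H_i\subseteq G$,
\[\chi(L_i)\leq m<\chi(H_i),\qquad\text{and}\qquad s\leq t_1\leq\cdots\leq t_p.\]

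Fix $i$, and let $A\times B$ be the $t_i$-rectangle containing the blocks of $H_i$.
Say that a block is \emph{near} $H_i$ if it is hidden at time $t_i$ and its $t_i$-rectangle $A'\times B'$ is such that $A'\times B$ or $A\times B'$ is mixed.
As $A'\times B'$ is mixed too, there are at most $2w^2$ possibilities for it.
Each of them splits into at most four $(t_i+1)$-rectangles.
By \eqref{eq:groups}, the blocks near $H_i$ thus belong to at most $\Delta$ different $(t_i+1)$-groups.
The sets $L_1,\ldots,L_i$ are pairwise disjoint, and each is a union of $(t_i+1)$-groups.
Hence at most $\Delta$ of them contain a block near $H_i$, and $L_i$ is one of those, because $A\times B$ is mixed.

We can therefore color $L_1,\ldots,L_p$ greedily, in this order, with $\Delta$ colors so that
\begin{equation}\label{eq:greedy}
\text{if $j<i$ and $L_j$ has the same color as $L_i$, then no block of $L_j$ is near $H_i$.}
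\end{equation}
Also color the blocks within each $L_i$ with $m$ colors, with no monochromatic directed cycle.
Give each block of $G$ the pair of colors so obtained.
Since $\chi(G)>\Delta m$, there is a monochromatic directed cycle.
Take a shortest one, and let $i$ be the largest index such that it meets $L_i$.
The cycle is not contained in $L_i$, so it has a segment
\[e\to h_1\to\cdots\to h_\ell\to f\qquad\text{with }\ell\geq 1,\quad h_1,\ldots,h_\ell\in L_i,\quad e,f\notin L_i.\]
We have $e\not\to f$: if $e=f$, this holds because there are no loops, and otherwise the arc would shorten the cycle.
By \eqref{eq:greedy} and the choice of $i$, neither $e$ nor $f$ is near $H_i$.

Let $t=t_i$ and $H=H_i$, and let $A\times B$ be as above.
Suppose that $e$ is visible at time $t$.
Since $e\to h_1$, some part $C\in\cgP_t$ contained in $A(e)$ satisfies $C\to B(h_1)$.
By the definition of a group, $C\to B(h)$, and so $e\to h$, for all $h\in H$.
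Now suppose that $e$ is hidden at time $t$, in the $t$-rectangle $A'\times B'$.
Then $A'\to B$ because $e\to h_1$, and $A'\times B$ is not mixed because $e$ is not near $H$.
Thus $A'\leq B$, which gives $A(e)\leq B$ and again $e\to h$ for all $h\in H$.
The argument for $f$ is symmetric, starting from $h_\ell\to f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=2w+1$ and $N=rk$.
As $\Delta\leq 2^{5w}$ and $N\leq 3wk$, we have $\dim(P)>\Delta^N$.
By Fact~\ref{fact:dim}, the $1$-group $H_0$ of all blocks satisfies $\chi(H_0)>\Delta^N$.
For $i=1,\ldots,N$, apply Lemma~\ref{lem:cross} to $H_{i-1}$ with $m=\Delta^{N-i}$.
This gives times $1=t_0\leq t_1\leq\cdots\leq t_N$, $t_i$-groups $H_i\subseteq H_{i-1}$, and blocks $e_i,f_i\in H_{i-1}$.
Let $A_i\times B_i$ be the $t_i$-rectangle containing the blocks of $H_i$, so that $A_0\supseteq\cdots\supseteq A_N$ and $B_0\supseteq\cdots\supseteq B_N$.
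Put
\[U_i=A(e_i)\subseteq A_{i-1}\qquad\text{and}\qquad V_i=B(f_i)\subseteq B_{i-1}.\]
For $i<j$, we have $e_j,f_j\in H_i$, so (a) gives $e_i\to f_j$ and $e_j\to f_i$.
It also gives $e_i\not\to f_i$.
Hence
\begin{equation}\label{eq:sets}
U_i\to V_j\qquad\text{if and only if}\qquad i\neq j.
\end{equation}
In particular, $U_i\subseteq U_j$ is impossible for $i\neq j$, as it would imply $U_j\to V_j$.
Since parts are nested or disjoint, $U_1,\ldots,U_N$ are pairwise disjoint.
Symmetrically, so are $V_1,\ldots,V_N$.

We claim that for every $j\in[N]$, all but at most $w$ of the sets $U_1,\ldots,U_j$ contain an element $x$ with $x\leq B_j$.
Suppose that $U_i$, where $i\leq j$, contains no such element.
As $B_j\subseteq B_i$, (b) shows that $e_i$ is visible at time $t_i$, so $U_i$ is a union of parts of $\cgP_{t_j}$.
As $H_j\subseteq H_i$, (a) shows that $U_i\to B_j$.
Thus $U_i$ contains a part $C\in\cgP_{t_j}$ with $C\to B_j$, and $C\times B_j$ is mixed by our supposition.
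There are at most $w$ parts $C\in\cgP_{t_j}$ with $C\times B_j$ mixed, and the sets $U_i$ are disjoint, so the claim follows.
Symmetrically, all but at most $w$ of $V_1,\ldots,V_j$ contain an element $y$ with $A_j\leq y$.

For each $\ell\in[k]$, apply this with $j=\ell r$.
One of the $2w+1$ indices $i$ with $(\ell-1)r<i\leq\ell r$ is an exception to neither statement.
It provides $x_\ell\in U_i$ and $y_\ell\in V_i$ such that
\[x_\ell\in A_{(\ell-1)r},\qquad y_\ell\in B_{(\ell-1)r},\qquad x_\ell\leq B_{\ell r},\qquad A_{\ell r}\leq y_\ell.\]
By \eqref{eq:sets}, we have $x_\ell\nleq y_\ell$.
For $\ell<\ell'$, we have $y_{\ell'}\in B_{\ell r}$ and $x_{\ell'}\in A_{\ell r}$, so $x_\ell\leq y_{\ell'}$ and $x_{\ell'}\leq y_\ell$.
By Fact~\ref{fact:se}, these elements induce $S_k$.
\end{proof}

\section{Treewidth and Kelly examples}\label{sec:kelly}

For $k\geq 3$, the poset $\kelly_k$ consists of the following subsets of $[k]$, ordered by inclusion:
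\[\{i\}\text{ and }[k]\setminus\{i\}\quad(2\leq i\leq k-1),\qquad [i]\text{ and }[k]\setminus[i]\quad(1\leq i\leq k-1).\]
These are the elements called $a_i$, $b_i$, $c_i$, and $d_i$ in~\cite{JMPW}.
The \emph{cover graph} of a poset joins $x$ and $y$ when $x<y$ and no element lies strictly between them.
We use Ramsey's Theorem~\cite{Ram30} in the following form: for all $\ell$ and $r$, there is $M$ such that for every $r$-coloring of the $3$-element subsets of $[M]$, some $\ell$-element subset of $[M]$ has all its $3$-element subsets of the same color.

\begin{proof}[Proof of Theorem~\ref{thm:kelly}]
Let $P=(X,\leq)$ be a poset whose cover graph has a rooted tree decomposition with tree $T$ and bags $Z(v)$ of size at most $\tau$.
By adding leaves and duplicating nodes, we may assume that every $x\in X$ is a leaf with bag $\{x\}$ and that every node has at most two children.
Recall that a path in the cover graph from a bag outside the subtree rooted at $v$ to a bag inside it must meet $Z(v)$.
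Hence, elements of $X(v)$ that compare in the same way with all of $Z(v)$ are $v$-twins, and $T$ is a $q$-layout for $q=4^\tau$.
By Fact~\ref{fact:layout} and Theorem~\ref{thm:main}, it suffices to find $\kelly_k$ when $P$ contains a standard example that is sufficiently large in terms of $\tau$ and $k$.

Consider the pairs $(a_i,b_i)$ of that standard example.
For any node $v$, at most $2q$ of them have exactly one element in $X(v)$, since among these elements no two $a_i$'s and no two $b_i$'s are $v$-twins.
Let $p(v)$ count the pairs contained in $X(v)$.
Every non-leaf node $v$ then has a child $v'$ with $p(v')\geq p(v)/2-q$.
If $p(v)>2q$, descend from $v$ along such children to the first node $u$ with $p(u)<p(v)-2q$.
Then $p(u)\geq p(v)/2-2q$, and some pair lies in $X(v)\setminus X(u)$.
Iterating from the root and renumbering the pairs, we obtain, for $M$ as large as we wish, nodes $v_0,\ldots,v_M$ along a descending path with $a_i,b_i\in X(v_{i-1})\setminus X(v_i)$ for $i\in[M]$.

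For $i<j$, fix an increasing path from $a_i$ to $b_j$ and a decreasing path from $b_i$ to $a_j$ in the cover graph.
For $i<\ell<j$, both paths meet $Z(v_\ell)$.
Let $c(i,\ell,j)$ and $d(i,\ell,j)$ be their respective first elements in $Z(v_\ell)$.
For $\ell<\ell'<j$, the paths reach $Z(v_\ell)$ no later than $Z(v_{\ell'})$, so $c(i,\ell,j)$ is non-decreasing and $d(i,\ell,j)$ is non-increasing in $\ell$.

Order each bag, and color each triple $i<\ell<j$ by the positions of $c(i,\ell,j)$ and $d(i,\ell,j)$ in $Z(v_\ell)$.
Ramsey's Theorem gives $2k-1$ indices, which we rename $1,\ldots,2k-1$, on which $c(i,\ell,j)$ and $d(i,\ell,j)$ depend only on $\ell$.
Let $c_i$ and $d_i$ be their values for $\ell=2i$, and let $x_i=a_{2i-1}$ and $y_i=b_{2i-1}$.
Then
\begin{gather*}
x_i\leq c_i\leq y_{i+1}\quad\text{and}\quad y_i\geq d_i\geq x_{i+1}\qquad\text{for }i\in[k-1],\\
c_1\leq\cdots\leq c_{k-1}\quad\text{and}\quad d_1\geq\cdots\geq d_{k-1}.
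\end{gather*}
Let $\varphi$ map the elements $\{i\}$, $[k]\setminus\{i\}$, $[i]$, $[k]\setminus[i]$ of $\kelly_k$ to $x_i$, $y_i$, $c_i$, $d_i$, respectively.
By the inequalities above, $\varphi$ preserves order, $x_i\leq\varphi(S)$ for $i\in S$, and $\varphi(S)\leq y_i$ for $i\in[k]\setminus S$.
If $\varphi(S)\leq\varphi(S')$, then any $i\in S\setminus S'$ would give $x_i\leq y_i$, so $S\subseteq S'$.
Thus $\varphi$ embeds $\kelly_k$ in $P$.
\end{proof}

\end{document}
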